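\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathrm{S}_1^{d-1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\smatr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title[Free path lengths in the periodic Lorentz gas]
{A short proof of the limit law for free path lengths in the periodic Lorentz gas}
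\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof and Str\"ombergsson proved that the free path length in the periodic
Lorentz gas has a limit law with continuous density in the Boltzmann-Grad limit,
in every dimension and from every initial point off the lattice. We give a short,
self-contained proof of their theorem. It uses neither Ratner's theorems nor any
other equidistribution or mixing theorem on the space of lattices. Their place is
taken by a Bessel inequality, which follows from an elementary lattice point count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

\subsection{The periodic Lorentz gas}

In the model of Lorentz \cite{Lorentz}, a point particle travels in straight
lines between fixed spherical obstacles. When the obstacles are small and
arranged periodically, the basic question is how far the particle gets before it
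meets one. The question goes back to P\'olya \cite{Polya}. Bourgain, Golse and
Wennberg \cite{BGW} obtained tail estimates, and limit laws in the plane were
found by Caglioti and Golse \cite{CG}, Boca, Gologan and Zaharescu \cite{BGZ},
and Boca and Zaharescu \cite{BZ}. The general answer is due to Marklof and
Str\"ombergsson \cite{MS}, and it is their theorem that we prove again here.

Let $d\geq2$, and let $\cL\subset\R^d$ be a lattice of covolume one. Remove from
$\R^d$ the open balls of radius $\rho$ centered at the points of $\cL$, and call
the remaining set $\cK_\rho$. A particle starting at $q\in\cK_\rho$ with velocity
$v$ in the unit sphere $\Sph$ has free path length
\begin{equation}
\tau_1(q,v;\rho)=\inf\{t>0 : q+tv\notin\cK_\rho\}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{MS}}]\label{thmMain}
For each $q\in\R^d\setminus\cL$ there is a continuous probability density
$\Phi_{\cL,q}$ on $\R_{>0}$ such that
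\begin{equation}\label{eqMain}
\lim_{\rho\to0}\lambda\bigl(\{v\in\Sph : \rho^{d-1}\tau_1(q,v;\rho)\geq\xi\}\bigr)
=\int_\xi^\infty\Phi_{\cL,q}(\xi')\,d\xi'
\end{equation}
for all $\xi\geq0$ and all absolutely continuous Borel probability measures
$\lambda$ on $\Sph$. For $q$ outside the rational span of $\cL$, this density is
a function $\Phi$ that depends only on $d$.
\end{thm}

The version with a random starting point, chosen on the scale of the free path,
is a consequence.

\begin{thm}[{\cite[Theorem 1.2]{MS}}]\label{thmMacro}
If $\Lambda$ is an absolutely continuous Borel probability measure on
$\R^d\times\Sph$ and $\xi\geq0$, then
\begin{equation}\label{eqMacro}
\lim_{\rho\to0}\Lambda\bigl(\{(Q,v) : Q\in\rho^{d-1}\cK_\rho,\
\rho^{d-1}\tau_1(\rho^{1-d}Q,v;\rho)\geq\xi\}\bigr)
=\int_\xi^\infty\Phi(\xi')\,d\xi'.
\end{equation}
\end{thm}

\subsection{Related equidistribution problems}

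The starting point of \cite{MS}, and ours, is to rotate the translated lattice
$\cL-q$ so that $v$ points along the first axis, and then to rescale it by
\begin{equation}
D_\rho=\diag(\rho^{d-1},\rho^{-1},\ldots,\rho^{-1}).
\end{equation}
One must show that the resulting random affine lattice becomes equidistributed.
If $q$ is rational with respect to $\cL$, this follows from mixing. The
difficulty is to treat every irrational $q$.

In \cite{MS} the irrational case is deduced from a theorem of Shah \cite{Shah},
which rests on Ratner's measure classification \cite{Ratner}. The planar
equidistribution theorem of Elkies and McMullen \cite{EM} also relies on
Ratner's work. Proofs that avoid it were given by Str\"ombergsson \cite{Str} for
$d=2$, using Weil's bound for Kloosterman sums, and by Kim \cite{Kim} for all
$d$. Kim combines effective equidistribution of horospheres with a multi-scale
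argument modeled on that of Bourgain, Furman, Lindenstrauss and Mozes
\cite{BFLM}. These proofs are long, but they yield rates of convergence, which
Li \cite{Li} has carried over to \eqref{eqMain}. Our argument gives no rate.

It runs as follows. The space of affine lattices is a torus bundle over
$\Gamma\backslash G$, where $G=\SL(d,\R)$ and $\Gamma=\SL(d,\Z)$. Take a test
function $F$ whose restriction to each fiber is a trigonometric polynomial with
mean zero. For $\beta\in\R^d/\Z^d$, let $f_\beta$ be a weak-$*$ limit of the
functions $g\mapsto F((\Z^d+\beta)gD_\rho)$ on $G$. Distinct $\beta$ define
orthogonal characters of $\Z^d$, and this leads to the inequality
\begin{equation}\label{eqIdea}
\sum_\beta|f_\beta(g)|^2\leq C^2 .
\end{equation}
Summed over the $\Gamma$-orbit of $\alpha$, it says that $f_\alpha$ is square
integrable on $\Gamma_\alpha\backslash G$, where $\Gamma_\alpha$ is the
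stabilizer of $\alpha$. But $f_\alpha$ is invariant under a unipotent subgroup,
so it is constant. If $\alpha$ is irrational, $\Gamma_\alpha\backslash G$ has
infinite volume, and the constant must be zero.

Several ingredients are borrowed. Fourier expansion along the fibers is the first
step in \cite{Str} and \cite{Kim}. The inequality \eqref{eqIdea} is a relative
of the large sieve, and of the use of Wiener's lemma in \cite{BFLM,Kim}. Taking
weak limits and exploiting their unipotent invariance is the usual proof of the
Howe--Moore theorem; see \cite{BM}. The passage from $G$ to spheres is Margulis's
thickening argument, as in \cite{EMc}. The formula for the density is a form of
the one in \cite[Sections 7 and 8]{MS}; we obtain it from the standard
construction of Palm measures \cite{Mecke}, which appear in the theory of the
Lorentz gas in \cite{MSkin}. What we have not seen elsewhere is \eqref{eqIdea},
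its use on $\Gamma_\alpha\backslash G$, and the short proof that the density is
continuous.

\subsection{Outline of the paper}

Section \ref{secLattices} fixes notation and identifies the limit law. The
equidistribution theorem is proved in Section \ref{secEqui}, and the existence of
a continuous density in Section \ref{secDensity}. These two sections are
independent of each other. They are combined in Section \ref{secProofs}. Apart
from textbook analysis, we use only the finiteness of the volume of
$\Gamma\backslash G$, Siegel's mean value formula \eqref{eqSiegel}, and
Kronecker's theorem on linear flows on a torus.

\section{Affine lattices and free path lengths}\label{secLattices}

\subsection{Affine lattices}

Points of $\R^d$ are rows $y=(y_1,y')$ with $y'\in\R^{d-1}$, and
$e_1=(1,0,\ldots,0)$. Frequencies $k\in\Z^d$ are columns. We put
$e(t)=e^{2\pi it}$ and $\TT^d=\R^d/\Z^d$, and we write $\mu(F)$ for
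$\int F\,d\mu$. For $\beta\in\TT^d$ and $g\in G$, set
\begin{equation}\label{eqBracket}
[\beta,g]=(\Z^d+\beta)g,\qquad\text{so that}\qquad
[\beta,\gamma g]=[\beta\gamma,g]\quad(\gamma\in\Gamma).
\end{equation}
The set $X$ of these affine lattices is the quotient of $\TT^d\times G$ by the
relation in \eqref{eqBracket}. It is the space
$\ASL(d,\Z)\backslash\ASL(d,\R)$ of \cite{MS}, a bundle over
$\Gamma\backslash G$ with compact fibers. The group $G$ acts on $X$ from the
right, and $\R^d$ acts by translation. For $F\in C_c(X)$ we have
\begin{equation}\label{eqUC}
\sup_{x\in X}|F(xh+z)-F(x)|\to0\qquad\text{as $h\to1$ in $G$ and $z\to0$ in $\R^d$.}
\end{equation}

Fix a Borel fundamental domain $\cF$ for $\Gamma\backslash G$, and let $m$ be the
(bi-invariant) Haar measure on $G$ with $m(\cF)=1$. Siegel's formula
\cite{Siegel} states that
\begin{equation}\label{eqSiegel}
\int_\cF\#(\Z^dg\cap W)\,dm(g)=\vol(W)
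\qquad\text{for Borel sets $W\subset\R^d\setminus\{0\}$.}
\end{equation}
For $y\neq0$ and $k\neq0$, the maps $g\mapsto yg$ and $g\mapsto g^{-1}k$ are
submersions. They therefore pull back Lebesgue null sets to $m$-null sets.

\subsection{The limit measures}

Call $\alpha\in\TT^d$ \emph{rational} if it lies in $\Q^d/\Z^d$. In this case the
orbit $\alpha\Gamma$ is finite, and we let $\omega_\alpha$ be the uniform
probability measure on it. If instead some coordinate $\alpha_i$ is irrational,
the orbit is infinite, because elementary matrices change $\alpha_j$ ($j\neq i$)
into $\alpha_j+n\alpha_i$ for any $n\in\Z$. In this case we let $\omega_\alpha$
be Lebesgue measure on $\TT^d$. Define a probability measure $\mu_\alpha$ on $X$
by
\begin{equation}\label{eqMu}
\mu_\alpha(F)=\int_\cF\int_{\TT^d}F([\beta,g])\,d\omega_\alpha(\beta)\,dm(g).
\end{equation}
Since $\omega_\alpha$ is $\Gamma$-invariant, the inner integral is a function on
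$\Gamma\backslash G$. Hence $\mu_\alpha$ is $G$-invariant. All irrational
$\alpha$ give the same measure.

\subsection{The first point in a cylinder}

Put
\[
\fZ(\xi)=\{y\in\R^d : 0<y_1<\xi,\ \|y'\|<1\},\qquad \fZ=\fZ(\infty),
\]
and define a Borel function $\ell:X\to(0,\infty]$ by
\begin{equation}
\ell(x)=\inf\{y_1 : y\in x\cap\fZ\}.
\end{equation}
The following statement contains Theorem \ref{thmMain}.

\begin{thm}\label{thmPrecise}
For $\alpha\in\TT^d\setminus\{0\}$, the law of $\ell$ under $\mu_\alpha$ has a
continuous probability density $\Phi_\alpha$ on $\R_{>0}$. If $\cL=\Z^dM_0$ with
$M_0\in G$, and $q\notin\cL$, then \eqref{eqMain} holds with
$\Phi_{\cL,q}=\Phi_\alpha$, where $\alpha=-qM_0^{-1}\bmod\Z^d$.
\end{thm}

\section{Equidistribution in the space of affine lattices}\label{secEqui}

We first average over the whole group $G$. Spheres are treated in
Section \ref{secSpheres}.

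\begin{thm}\label{thmEqui}
For all $\alpha\in\TT^d$, $F\in C_c(X)$ and $\psi\in L^1(G)$,
\begin{equation}
\lim_{\rho\to0}\int_GF([\alpha,gD_\rho])\,\psi(g)\,dm(g)
=\mu_\alpha(F)\int_G\psi\,dm .
\end{equation}
\end{thm}

In other words, the functions $g\mapsto F([\alpha,gD_\rho])$ converge weak-$*$ in
$L^\infty(G)$ to the constant $\mu_\alpha(F)$.

\subsection{Invariant vectors}

Let $U\subset G$ be the group of matrices $\smatr10u{1_{d-1}}$, where $u$ is a
column in $\R^{d-1}$. The next lemma is a classical case of Moore's theorem
\cite{Moore}. We include the standard proof.

\begin{lem}\label{lemMautner}
In a strongly continuous unitary representation $\pi$ of $G$, a vector $f$ that
is fixed by $U$ is fixed by $G$.
\end{lem}

\begin{proof}
The copies of $\SL(2,\R)$ acting on the coordinates $1$ and $j$, for
$2\leq j\leq d$, generate $G$. So we may assume $d=2$. The function
$\varphi(h)=\langle\pi(h)f,f\rangle$ is continuous and $U$-invariant on both
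sides, and $h$ fixes $f$ if and only if $\varphi(h)=\varphi(1)$.

A matrix with upper right entry $b\neq0$ lies in $U\smatr1b01U$. Hence
$\varphi\smatr tb0{1/t}=\varphi\smatr1b01$ for $b,t\neq0$. Letting $b\to0$ shows
that the diagonal matrices fix $f$. Conjugation by them now gives
$\varphi\smatr1b01=\varphi\smatr1{t^2b}01$, and letting $t\to0$ shows that
$\smatr1b01$ fixes $f$. These matrices and $U$ generate $\SL(2,\R)$.
\end{proof}

\subsection{Lattice points in thin sets}

Let $\cB_R$ be the closed ball of radius $R$ about the origin in the space of
columns. By a \emph{cube of side $N$} we mean a set $k_0+\{0,\ldots,N-1\}^d$ with
$k_0\in\Z^d$.

\begin{lem}\label{lemCount}
Suppose that, for some $N$, the function $p:\Z^d\to\R_{\geq0}$ has mean at most
$2$ on every cube of side $N$. Then, for every compact $E\subset G$,
\begin{equation}\label{eqCount}
\limsup_{\rho\to0}\sum_{k\in\Z^d\setminus\{0\}}p(k)\,
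m\bigl(\{g\in E : k\in gD_\rho\cB_R\}\bigr)\leq2\vol(\cB_R)\,m(E).
\end{equation}
\end{lem}

\begin{proof}
For a column $r\in\R^d$, put $w_E(r)=m(\{g\in E : r\in gD_\rho\cB_R\})$. Since
$\det(gD_\rho)=1$, Fubini's theorem gives
\begin{equation}\label{eqFubini}
\int_{\R^d}w_E(r)\,dr=\vol(\cB_R)\,m(E).
\end{equation}
We compare the sum with an integral of this kind.

Let $V=\{h\in G : \|h-1\|\leq\ve\}$, in the operator norm. For a unit vector $k$,
the set $Vk$ contains a ball of some radius $\delta>0$ about $k$. By rotation and
scaling, $Vk$ contains the ball of radius $\delta\|k\|$ about $k$ for every
$k\neq0$. Tile $\R^d$ by the sets $J=Nn+[0,N)^d$, $n\in\Z^d$. It follows that all
but finitely many tiles satisfy $J\subset Vk$ for every $k\in J$.

Let $J$ be such a tile and $k,r\in J$. Write $r=hk$ with $h\in V$. If $g\in E$
and $k\in gD_\rho\cB_R$, then $hg\in VE$ and $r\in hgD_\rho\cB_R$. The left
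invariance of $m$ gives $w_E(k)\leq w_{VE}(r)$. Therefore
\[
\sum_{k\in J\cap\Z^d}p(k)\,w_E(k)\leq2N^d\max_{k\in J\cap\Z^d}w_E(k)
\leq2\int_Jw_{VE}(r)\,dr .
\]
By \eqref{eqFubini} for $VE$, these tiles together contribute at most
$2\vol(\cB_R)\,m(VE)$.

There remain finitely many $k\neq0$, which do not depend on $\rho$. If
$k\in gD_\rho\cB_R$, the first coordinate of $g^{-1}k$ has modulus at most
$R\rho^{d-1}$. That coordinate is nonzero for almost every $g$, so $w_E(k)\to0$
as $\rho\to0$. The left side of \eqref{eqCount} is thus at most
$2\vol(\cB_R)\,m(VE)$. Finally $m(VE)\to m(E)$ as $\ve\to0$, because $E$ is
compact.
\end{proof}

\subsection{A Bessel inequality}

The restriction of $F\in C_c(X)$ to a fiber has Fourier coefficients
\[
c_k(g)=\int_{\TT^d}F([\beta,g])\,e(-\beta k)\,d\beta,\qquad|c_k(g)|\leq\|F\|_\infty .
\]
We call $F$ \emph{band-limited} if there is an $R$ such that $c_k(g)=0$ whenever
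$k\notin g\cB_R$.

Band-limited functions are uniformly dense in $C_c(X)$. To see this, take a
probability density $\kappa$ on $\R^d$ whose Fourier transform has compact
support, such as a Fej\'er kernel, and put
$F_\ve(x)=\int F(x+\ve z)\kappa(z)\,dz$. This function is continuous and
vanishes off the compact union of the fibers that meet the support of $F$. It
tends uniformly to $F$ as $\ve\to0$, by \eqref{eqUC}. Its Fourier coefficients
are $c_k(g)\int\kappa(z)e(\ve zg^{-1}k)\,dz$, so it is band-limited.

\begin{prop}\label{propBessel}
Let $F\in C_c(X)$ be band-limited, with $c_0\equiv0$. Let
$\beta_1,\beta_2,\ldots\in\TT^d$ be distinct. Suppose that, along one sequence
$\rho\to0$, the functions $g\mapsto F([\beta_j,gD_\rho])$ have a weak-$*$ limit
$f_j\in L^\infty(G)$ for each $j$. Then, for almost every $g\in G$,
\begin{equation}\label{eqBessel}
\sum_j|f_j(g)|^2\leq C^2,\qquad\text{where }C=2\|F\|_\infty\vol(\cB_R).
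\end{equation}
\end{prop}

\begin{proof}
Fix $n$ and a unit vector $(a_1,\ldots,a_n)\in\mathbb{C}^n$, and put
\[
p(k)=\Bigl|\sum_{j=1}^na_j\,e(\beta_jk)\Bigr| .
\]
For $i\neq j$, the mean of $e((\beta_i-\beta_j)k)$ over a cube of side $N$ is
$O(1/N)$, uniformly in the position of the cube, as one sees by summing a
geometric series. So $p^2$ has mean $1+O(1/N)$ on every such cube. By the
Cauchy--Schwarz inequality, $p$ satisfies the hypothesis of Lemma \ref{lemCount}
for large $N$.

The Fourier expansion of $F$ gives the pointwise bound
\[
\Bigl|\sum_{j=1}^na_jF([\beta_j,gD_\rho])\Bigr|
=\Bigl|\sum_kc_k(gD_\rho)\sum_{j=1}^na_j\,e(\beta_jk)\Bigr|
\leq\|F\|_\infty\sum_{0\neq k\in\Z^d\cap gD_\rho\cB_R}p(k).
\]
Integrate over a compact set $E$ and let $\rho\to0$ along the sequence. Lemma
\ref{lemCount} yields
\[
\Bigl|\int_E\sum_{j=1}^na_jf_j\,dm\Bigr|\leq C\,m(E).
\]
As $E$ is arbitrary, $|\sum_{j\leq n}a_jf_j(g)|\leq C$ for almost every $g$.
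Letting $(a_1,\ldots,a_n)$ range over a countable dense set of unit vectors, we
get $\sum_{j\leq n}|f_j(g)|^2\leq C^2$ almost everywhere. Now let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thmEqui}}

Consider any $F\in C_c(X)$ and any sequence $\rho\to0$. The orbit $\alpha\Gamma$
is countable and $L^1(G)$ is separable. We may therefore pass to a subsequence
along which $g\mapsto F([\beta,gD_\rho])$ has a weak-$*$ limit $f_\beta$ for
every $\beta\in\alpha\Gamma$. It is enough to show that $f_\alpha=\mu_\alpha(F)$.

For each $\gamma\in\Gamma$ and $h\in U$ we have, for almost every $g$,
\begin{equation}\label{eqInv}
f_\beta(\gamma g)=f_{\beta\gamma}(g),\qquad f_\beta(gh)=f_\beta(g).
\end{equation}
The first identity comes from \eqref{eqBracket}. The second comes from
\eqref{eqUC}, since
\[
[\beta,ghD_\rho]=[\beta,gD_\rho]\,D_\rho^{-1}hD_\rho
\qquad\text{and}\qquad
D_\rho^{-1}\smatr10u{1_{d-1}}D_\rho=\smatr10{\rho^du}{1_{d-1}}\to1 .
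\]
Let $\Gamma_\alpha$ be the stabilizer of $\alpha$ in $\Gamma$. By \eqref{eqInv},
$f_\alpha$ is a $U$-invariant function on $\Gamma_\alpha\backslash G$. The sets
$\gamma\cF$, with $\gamma$ running over representatives of
$\Gamma_\alpha\backslash\Gamma$, together form a fundamental domain for this
space. Its volume is thus $\#(\alpha\Gamma)$, and
\begin{equation}\label{eqNorm}
\int_{\Gamma_\alpha\backslash G}|f_\alpha|^2\,dm
=\int_\cF\sum_{\beta\in\alpha\Gamma}|f_\beta(g)|^2\,dm(g).
\end{equation}
Whenever \eqref{eqNorm} is finite, Lemma \ref{lemMautner}, applied to right
translation on $L^2(\Gamma_\alpha\backslash G)$, shows that $f_\alpha$ is
constant.

\smallskip
\emph{Rational $\alpha$.} The orbit is finite, so \eqref{eqNorm} is finite. Hence
$f_\alpha$ is a constant $c$, and by \eqref{eqInv} all the $f_\beta$ equal $c$.
Average over $\beta\in\alpha\Gamma$ and integrate over $\cF$. By \eqref{eqMu} and
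the invariance of $\mu_\alpha$,
\[
c=\lim\int_XF(xD_\rho)\,d\mu_\alpha(x)=\mu_\alpha(F).
\]

\emph{Irrational $\alpha$.} The assertion of the theorem is linear in $F$ and
stable under uniform limits, so we may assume that $F$ is band-limited. Its mean
along the fibers, $F_0([\beta,g])=c_0(g)$, belongs to $C_c(X)$. We have
$F_0([\alpha,gD_\rho])=F_0([0,gD_\rho])$ and $\mu_\alpha(F_0)=\mu_0(F_0)$, so the
theorem holds for $F_0$ by the rational case. Subtracting $F_0$, we may assume
that $c_0\equiv0$, and then $\mu_\alpha(F)=0$.

By Proposition \ref{propBessel}, \eqref{eqNorm} is at most $C^2$. So $f_\alpha$
is a square integrable constant on a space of infinite volume, and
$f_\alpha=0$. \qed

\subsection{Spherical averages}\label{secSpheres}

\begin{cor}\label{corSphere}
Let $\alpha\in\TT^d$ and $M\in G$. If $K\in\SO(d)$ is random with an absolutely
continuous law $\sigma$, then the law of $[\alpha,MKD_\rho]$ converges weakly to
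$\mu_\alpha$ as $\rho\to0$.
\end{cor}

\begin{proof}
As $\mu_\alpha$ is a probability measure, it suffices to test against
$F\in C_c(X)$. Let $P\subset G$ be the group of lower triangular matrices with
positive diagonal. For $b\in P$, the matrix $D_\rho^{-1}bD_\rho$ is obtained from
$b$ by multiplying the entries $b_{21},\ldots,b_{d1}$ by $\rho^d$. Given $\ve>0$,
\eqref{eqUC} therefore provides a neighborhood of $1$ in $P$ on which
\[
\bigl|F([\alpha,MKbD_\rho])-F([\alpha,MKD_\rho])\bigr|\leq\ve
\qquad\text{for all $K$ and all $\rho\leq1$.}
\]
Let $\eta$ be an absolutely continuous probability measure on this neighborhood.
By the Gram--Schmidt process, $(K,b)\mapsto MKb$ is a diffeomorphism from
$\SO(d)\times P$ onto $G$. It carries $\sigma\times\eta$ to a probability measure
$\psi\,dm$ with $\psi\in L^1(G)$. Theorem \ref{thmEqui} for this $\psi$ gives
\[
\limsup_{\rho\to0}\Bigl|\int F([\alpha,MKD_\rho])\,d\sigma(K)-\mu_\alpha(F)\Bigr|
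\leq\ve.\qedhere
\]
\end{proof}

\section{Properties of the limit distribution}\label{secDensity}

Throughout this section $\alpha\in\TT^d\setminus\{0\}$.

\subsection{Lattices in general position}

\begin{lem}\label{lemGeneric}
For $\mu_\alpha$-almost every $x\in X$:
\begin{enumerate}
\item[(i)] no point of $x$ lies on $\partial\fZ$;
\item[(ii)] distinct points of $x$ have distinct first coordinates;
\item[(iii)] $\ell(x)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\omega_\alpha(\{0\})=0$, it suffices to fix $\beta\neq0$ and consider
$x=[\beta,g]$ for almost every $g$. The points of $x$, and the differences of
distinct points, have the form $yg$ for countably many fixed $y\neq0$. Both
$\partial\fZ$ and the hyperplane $\{y_1=0\}$ are Lebesgue null, which gives (i)
and (ii).

For almost every $g$, the coordinates of $e_1g^{-1}$ are linearly independent
over $\Q$. By Kronecker's theorem, $\{te_1g^{-1} : t\geq1\}$ is then dense in
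$\TT^d$. Hence some point of $[\beta,g]$ is at distance less than $1$ from some
$te_1$ with $t\geq1$. That point lies in $\fZ$.
\end{proof}

\subsection{An integration formula}

For $y$ in the half-space $\HH=\{y\in\R^d : y_1>0\}$, put
\[
M_y=\begin{pmatrix}y_1&y'\\0&y_1^{-1/(d-1)}1_{d-1}\end{pmatrix}.
\]
These matrices form a subgroup $S$ of $G$, and $M_{ys}=M_ys$ for $s\in S$. The
map $y\mapsto M_y$ identifies $\HH$ with $S$, and Lebesgue measure with a right
Haar measure on $S$.

\begin{lem}\label{lemPalm}
There is a finite Borel measure $\nu_\alpha$ on $X$ such that, for all Borel
functions $\varphi\geq0$ on $\HH\times X$,
\begin{equation}\label{eqPalm}
\int_X\sum_{y\in x\cap\HH}\varphi(y,xM_y^{-1})\,d\mu_\alpha(x)
=\int_\HH\int_X\varphi(y,x)\,d\nu_\alpha(x)\,dy .
\end{equation}
\end{lem}

\begin{proof}
The left side is the integral of $\varphi$ against a measure $\theta$ on
$\HH\times X$, for which
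\[
\theta(W\times A)=\int_X\#\{y\in x\cap W : xM_y^{-1}\in A\}\,d\mu_\alpha(x).
\]
This is finite for bounded $W$. Indeed, if $\alpha$ is irrational, integrating
first over $\beta$ in \eqref{eqMu} gives $\theta(W\times X)=\vol(W)$. If
$n\alpha=0$ with $n\geq1$, then $[\beta,g]\subset n^{-1}\Z^dg$ for all
$\beta\in\alpha\Gamma$, and \eqref{eqSiegel} gives
$\theta(W\times X)\leq n^d\vol(W)$.

For $s\in S$ we have $(xs)M_{ys}^{-1}=xM_y^{-1}$. The invariance of $\mu_\alpha$
thus gives $\theta(Ws\times A)=\theta(W\times A)$. By the uniqueness of Haar
measure, $\theta(W\times A)=\vol(W)\,\nu_\alpha(A)$ for some number
$\nu_\alpha(A)\geq0$. Taking for $W$ a unit cube shows that $\nu_\alpha$ is a
finite measure, and hence $\theta=\vol\times\nu_\alpha$.
\end{proof}

\subsection{Continuity of the density}

\begin{prop}\label{propDensity}
The law of $\ell$ under $\mu_\alpha$ has the continuous probability density
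\begin{equation}\label{eqDensity}
\Phi_\alpha(\xi)=\int_X\int_{\|w\|<1}
\mathbf{1}\bigl\{xM_{(\xi,w)}\cap\fZ(\xi)=\emptyset\bigr\}\,dw\,d\nu_\alpha(x)
\qquad(\xi>0),
\end{equation}
where $w$ ranges over $\R^{d-1}$.
\end{prop}

\begin{proof}
By Lemma \ref{lemGeneric}\,(ii) and (iii), almost every $x$ has exactly one point
$y\in\fZ$ with $x\cap\fZ(y_1)=\emptyset$, and for this point $y_1=\ell(x)$. Given
a Borel set $I\subset\R_{>0}$, apply \eqref{eqPalm} to
\[
\varphi(y,x)=\mathbf{1}\bigl\{y_1\in I,\ \|y'\|<1,\ xM_y\cap\fZ(y_1)=\emptyset\bigr\}.
\]
We obtain $\mu_\alpha(\{\ell\in I\})=\int_I\Phi_\alpha(\xi)\,d\xi$. In particular
$\Phi_\alpha$ has integral one.

Now $zM_{(\xi,w)}=(\xi z_1,\,z_1w+\xi^{-1/(d-1)}z')$. The indicator in
\eqref{eqDensity} therefore equals $1$ exactly when
\begin{equation}\label{eqCondition}
\|z_1w+\xi^{-1/(d-1)}z'\|\geq1\qquad\text{for all $z\in x$ with $0<z_1<1$.}
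\end{equation}
Fix $x$ and $\xi_0>0$. For $\xi<2\xi_0$ and $\|w\|<1$, a point $z$ can violate
\eqref{eqCondition} only if $\|z'\|<2(2\xi_0)^{1/(d-1)}$. So only finitely many
$z\in x$ matter. The indicator is then constant for $\xi$ near $\xi_0$, unless
$\|z_1w+\xi_0^{-1/(d-1)}z'\|=1$ for one of these $z$. As $z_1>0$, this exception
confines $w$ to finitely many spheres, which have measure zero in $\R^{d-1}$.
Since $\nu_\alpha$ is finite, dominated convergence shows that $\Phi_\alpha$ is
continuous at $\xi_0$.
\end{proof}

\section{Proof of the limit theorems}\label{secProofs}

\subsection{A fixed initial point}

\begin{proof}[Proof of Theorems \ref{thmPrecise} and \ref{thmMain}]
The first assertion of Theorem \ref{thmPrecise} is Proposition
\ref{propDensity}. For the second, note that $\cL-q=[\alpha,M_0]$ and
$\alpha\neq0$. Let $h$ be the density of $\lambda$ with respect to the uniform
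probability measure on $\Sph$. Choose $K\in\SO(d)$ at random, with density
$h(e_1K^{-1})$ with respect to the Haar probability measure. Then $v=e_1K^{-1}$
has law $\lambda$.

Let $\rho$ be smaller than the distance from $q$ to $\cL$. The isometry
$z\mapsto(z-q)K$ takes the ray $q+\R_{>0}v$ to $\R_{>0}e_1$, and takes $\cL$ to
$[\alpha,M_0K]$. The ray $\R_{>0}e_1$ meets the open ball of radius $\rho$ about
$y\in[\alpha,M_0K]$ if and only if $y_1>0$ and $\|y'\|<\rho$, that is, if and
only if $yD_\rho\in\fZ$. It enters the ball at a time between $y_1-\rho$ and
$y_1$. Writing $x_\rho=[\alpha,M_0KD_\rho]$, we conclude that
\begin{equation}\label{eqCompare}
\ell(x_\rho)-\rho^d\leq\rho^{d-1}\tau_1(q,v;\rho)\leq\ell(x_\rho).
\end{equation}

The function $\ell$ is continuous at every $x$ that satisfies (i) and (iii) of
Lemma \ref{lemGeneric}. Indeed, under small perturbations of $x$ only finitely
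many of its points can reach the bounded set $\fZ(\ell(x)+1)$. These points move
continuously, and by (i) none of them enters or leaves $\fZ$.

Corollary \ref{corSphere} and the continuous mapping theorem now show that
$\ell(x_\rho)$ converges in distribution to the law of $\ell$ under $\mu_\alpha$.
By \eqref{eqCompare}, so does $\rho^{d-1}\tau_1(q,v;\rho)$. This law has the
density $\Phi_\alpha$ and hence no atoms, so \eqref{eqMain} holds for every
$\xi\geq0$.

Finally, if $q$ is outside the rational span of $\cL$, then $\alpha$ is
irrational. In that case $\mu_\alpha$, and with it $\Phi_\alpha$, depends only on
$d$.
\end{proof}

\subsection{Averaging over the initial point}

\begin{proof}[Proof of Theorem \ref{thmMacro}]
This deduction is the one in \cite[Section 9.2]{MS}. Let $f$ be the density of
$\Lambda$. Both sides of \eqref{eqMacro} are stable under $L^1$-approximation of
$f$, so we may assume that $f$ is continuous with compact support. Let
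$I_\rho(q,v)$ be the indicator of the conditions $q\in\cK_\rho$ and
$\rho^{d-1}\tau_1(q,v;\rho)\geq\xi$. It is $\cL$-periodic in $q$. With
$\ve=\rho^{d-1}$ and a fundamental parallelepiped $\mathcal{P}$ of $\cL$, the
probability in \eqref{eqMacro} equals
\[
\int_{\mathcal{P}}\int_{\Sph}\Bigl(\ve^d\sum_{n\in\cL}f(\ve(q+n),v)\Bigr)
I_\rho(q,v)\,dv\,dq .
\]
The Riemann sum in parentheses tends to $h(v)=\int_{\R^d}f(Q,v)\,dQ$, uniformly
in $q$ and $v$. By Theorem \ref{thmMain}, $\int h(v)I_\rho(q,v)\,dv$ tends to
$\int_\xi^\infty\Phi(\xi')\,d\xi'$ for almost every $q$. Since
$\vol(\mathcal{P})=1$, bounded convergence gives \eqref{eqMacro}.
\end{proof}

\section*{Index of notations}

\begin{center}
\begin{footnotesize}
\begin{tabular}{lll}
$[\beta,g]$, $X$ & the affine lattice $(\Z^d+\beta)g$; the space of these & \eqref{eqBracket}\\
$D_\rho$ & $\diag(\rho^{d-1},\rho^{-1},\ldots,\rho^{-1})$ & Section \ref{secIntro}\\
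$G$, $\Gamma$, $\Gamma_\alpha$ & $\SL(d,\R)$; $\SL(d,\Z)$; the stabilizer of $\alpha\in\TT^d$ & Section \ref{secIntro}\\
$\cF$, $m$ & fundamental domain for $\Gamma\backslash G$; Haar measure & Section \ref{secLattices}\\
$\fZ(\xi)$, $\ell(x)$ & cylinder of length $\xi$; first coordinate of the first point in $\fZ$ & Section \ref{secLattices}\\
$\mu_\alpha$, $\nu_\alpha$ & the limit measure on $X$; its Palm measure & \eqref{eqMu}, \eqref{eqPalm}\\
$\Phi_\alpha$ & limiting density of the free path length & \eqref{eqDensity}
\end{tabular}
\end{footnotesize}
\end{center}

\end{document}
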